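\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Binding of Multipolarons in a Strong Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ polarons in a constant magnetic field $B$ in the Pekar-Tomasevich approximation, where the ratio of attraction to repulsion is a number $0<\alpha<1$. Anapolitanos and Griesemer proved binding on an unspecified interval $\alpha_{N,B}<\alpha<1$. We show that this interval can be chosen independent of $B$, and that in a strong field it can be replaced by $1/2\le\alpha<1$, for every $N$. For fixed $\alpha$ in this range, $\ln B\ge CN\ln N$ is sufficient for binding and $\ln(2+B)\ge cN$ is necessary. For every $0<\alpha<1$, strong fields produce bound clusters of arbitrarily large size.
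\end{abstract}

\section{Introduction}

Electrons in a polar crystal repel each other, but each of them is attracted by the polarization due to the others. In the Pekar-Tomasevich approximation both forces are of Coulomb type and the repulsion is the stronger one. A bound cluster can therefore only be the result of correlations. Anapolitanos and Griesemer \cite{AG} proved that $N$ polarons in a constant magnetic field do bind if the two forces are sufficiently close to balance. Their proof treats the case of exact balance and then appeals to continuity, so it does not tell how close they have to be. The present paper shows that in a strong field the repulsion may be twice as large as the attraction, for any $N$, and it determines up to a factor $\ln N$ how large $\ln B$ has to be for this.

Let $\cH_N=\wedge^NL^2(\R^3;\mathbb{C}^{n_s})$, with any number $n_s$ of spin states. Let $D_A=-i\nabla+A$ with $A(x)=\frac12(0,0,B)\times x$ and $B\ge0$. Every linear vector potential is of this form after a rotation and a gauge transformation. For normalized $\Psi\in\cH_N$ with one-particle density $\rho_\Psi$, $\int\rho_\Psi=N$, the Pekar-Tomasevich functional is
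\begin{equation}\label{PT}
\cE^N(\Psi)=\Big\langle\Psi,\Big(\sum_{j=1}^ND_{A,x_j}^2+\sum_{i<j}\frac1{|x_i-x_j|}\Big)\Psi\Big\rangle-\alpha D(\rho_\Psi),
\end{equation}
where $D(\rho)=\frac12\iint\rho(x)\rho(y)|x-y|^{-1}dxdy$. The physical range of the coupling constant is $0<\alpha<1$. We denote the infimum of \eqref{PT} by $E^N$. The binding energy
\[
\Delta E^N:=\min_{1\le k\le N-1}\{E^k+E^{N-k}\}-E^N
\]
is non-negative. We say that \emph{$N$ polarons bind} if $\Delta E^N>0$ and $\cE^N$ has a minimizer. Theorem 1.1 of \cite{AG} states that this is the case for $\alpha_{N,B}<\alpha<1$, with some $\alpha_{N,B}<1$. Setting
\[
M:=\min\{N,(1-\alpha)^{-1}\},
\]
we can state our main result as follows.

\begin{theorem}\label{main1}
There are absolute constants $c,C>0$ such that for all $N\ge2$:
\begin{itemize}
\item[(a)] If $1/2\le\alpha<1$ and $\ln B\ge CM^3N\ln N$, then $N$ polarons bind and $\Delta E^N\ge c(\ln B)^2$.
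\item[(b)] If $0<\alpha<1$ and $N\ge C(1-\alpha)^{-3}\ln(2+B)$, then $\cE^N$ has no minimizer and $\Delta E^N=0$.
\item[(c)] There exists $\alpha_N<1$ such that $N$ polarons bind for all $\alpha_N<\alpha<1$ and all $B\ge0$.
\end{itemize}
\end{theorem}

In particular, $\alpha_{N,B}=1/2$ is admissible as soon as $\ln B\ge CN^4\ln N$. For fixed $\alpha\in[1/2,1)$ and large $B$, all clusters with $N\le c_\alpha\ln B/\ln\ln B$ are bound, and none with $N\ge C_\alpha\ln B$ is.

For $B=0$ and small $\alpha$ there is no binding at all \cite{FLST}. Our second theorem shows that in strong fields large clusters occur throughout the physical range.

\begin{theorem}\label{main2}
For every $0<\alpha<1$ there is a set $\cN_\alpha\subset\N$ such that
\begin{itemize}
\item[(a)] if $2\le N\in\cN_\alpha$, then $N$ polarons bind for all sufficiently large $B$, and $\Delta E^N/(\ln B)^2$ has a positive limit as $B\to\infty$,
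\item[(b)] every positive integer is a sum of distinct elements of $\cN_\alpha$. In particular, $\cN_\alpha$ is infinite.
\end{itemize}
\end{theorem}

Both theorems hold for bosons and boltzons too, with the same proofs. We expect that $\cN_\alpha=\N$ for all $\alpha$, but we prove this for $\alpha\ge1/2$ only. We also do not know whether the factor $\ln N$ in Theorem \ref{main1} (a) can be removed.

The proofs rest on a reduction to one dimension. In a strong field the electrons line up along a field line, and the Pauli principle can be satisfied in the transverse variables at little cost. What remains is a system of bosons on the line with contact interactions. We bind two clusters of this system end to end, using a trial state that correlates the two facing particles only. The resulting gain is bounded below in terms of the distributions of these two particles, which is why it is uniform in $N$.

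Binding for $\alpha$ near $1$ was proved by Lewin \cite{Le} for $B=0$, by Griesemer, Hantsch and Wellig \cite{GHW} for $N=2$, and in \cite{AG} in general. These results were carried over to the strongly coupled Fr\"ohlich model in \cite{GW,We,AH}. Whether a magnetic field enhances binding, as suggested in \cite{BD}, is asked in \cite{GW}. One-dimensional limits with contact interactions are well known for atoms in strong fields \cite{LSY,BSY}. For a single polaron the limit is due to Frank and Geisinger \cite{FG}, see also \cite{WZ}.

We borrow several ideas from other problems. Gontier, Lewin and Nazar \cite{GLN} obtained infinitely many bound particle numbers for orthonormal systems by binding two identical clusters, and Theorem \ref{main2} follows this scheme. Our case is borderline for it, since with an infinite contact repulsion there is no binding \cite{FGL}. The inequality that decides the matter, Lemma \ref{rate}, is proved with the cumulative mass matrix of Read and Schulz \cite{RS}, whose scalar version is due to Benguria and Loss \cite{BL}. The proof of Theorem \ref{main1} (b) uses the averaging over planes of Frank, Killip and Nam \cite{FKN}.

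In Section \ref{prep} we introduce the one-dimensional model and state the two theorems about it from which our results follow. Section \ref{tails} studies its minimizers and Section \ref{bind1} proves its binding inequalities. The reduction to one dimension is carried out in Section \ref{red}. Section \ref{bind3} completes the proofs of Theorems \ref{main1} and \ref{main2}. Three auxiliary lemmas are collected in the Appendix.

\section{Preparations and elements of the proofs}\label{prep}

We write $x=(x_\perp,z)\in\R^2\times\R$. The letters $c,C$ denote positive absolute constants whose values may change, and $0<\alpha<1$ unless stated otherwise. Besides $\Delta E^N\ge0$, which implies $E^N\le NB$, we use two facts from \cite[Theorem 2.1 and the remarks preceding it]{AG}:
\begin{itemize}
\item[(F1)] For every $\alpha>0$, $\Delta E^N>0$ implies that $\cE^N$ has a minimizer.
\item[(F2)] For $\alpha=1$, $\Delta E^N>0$ for all $N\ge2$ and $B\ge0$.
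\end{itemize}
As in \cite{FLST,AG}, completing a square shows that for real $\sigma\in L^1\cap L^{6/5}$
\begin{equation}\label{lin3}
H^N_\sigma:=\sum_{j}\big(D_{A,x_j}^2-\alpha(\sigma*|\cdot|^{-1})(x_j)\big)+\sum_{i<j}\frac1{|x_i-x_j|}+\alpha D(\sigma)\ \ge\ E^N
\end{equation}
on $\cH_N$, and that $\langle\Psi,H^N_{\rho_\Psi}\Psi\rangle=\cE^N(\Psi)$. Let $T_A=\sum_j\|D_{A,x_j}\Psi\|^2$. The Hardy and diamagnetic inequalities give, for $\alpha\le1$,
\begin{equation}\label{apriori}
D(\rho_\Psi)\le N^{3/2}T_A^{1/2},\qquad\text{hence}\quad T_A\le2NB+3N^3\quad\text{if }\ \cE^N(\Psi)\le NB+1 .
\end{equation}

The one-dimensional functional is defined for normalized $\psi\in H^1(\R^N)$ by
\[
\cF^N(\psi)=T+W-\frac\alpha2\|\rho_\psi\|^2,\qquad T=\|\nabla\psi\|^2,\quad W=\sum_{i<j}\int\delta(z_i-z_j)|\psi|^2 .
\]
Here $\rho_\psi$ is the sum of the $N$ one-particle marginals of $|\psi|^2$, and $\|\cdot\|$ is the $L^2$-norm. Let $e_N=\inf\cF^N$ and $e_0=0$. The map $P\mapsto\|\nabla\sqrt P\|^2$ is convex and homogeneous of degree one \cite[Theorem 7.8]{LL}. It therefore does not increase when $P$ is symmetrized, convolved with a probability measure, or replaced by a marginal. We refer to this as the \emph{convexity of the kinetic energy}. In particular, we may restrict $\cF^N$ to non-negative symmetric functions. By separating clusters, by the explicit solution for $N=1$ (see \cite{FG}), and by Lemma \ref{stab},
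\begin{equation}\label{basic}
e_{k+m}\le e_k+e_m,\qquad e_1=-\frac{\alpha^2}{48},\qquad e_N\ge-4M^2N .
\end{equation}
For real $V\in L^2(\R)$ let $\lambda_N(V)$ be the bottom of the spectrum of
\[
h^N_V=\sum_{j=1}^N\big(-\partial_j^2-V(z_j)\big)+\sum_{i<j}\delta(z_i-z_j)
\]
in $L^2(\R^N)$, and let $\lambda_0(V)=0$. The analogue of \eqref{lin3} is
\begin{equation}\label{lin1}
e_N=\inf_V\Big\{\lambda_N(V)+\frac1{2\alpha}\|V\|^2\Big\}.
\end{equation}

Let $L\ge1$ be the solution of
\[
L^2\exp(L)=B_*:=\max\{B,\exp(1)\}.
\]
Then $\frac13\ln B_*\le L\le\ln B_*$, and $L/\ln B\to1$ as $B\to\infty$.

\begin{theorem}\label{reduction}
For all $N\ge1$,
\begin{align}
E^N&\ge NB+(L+C\ln2N)^2e_N-CNL&&\text{if }B\ge0,\label{lower}\\
E^N&\le NB+L^2e_N+CM^3NL\ln2N&&\text{if }B\ge\exp(1).\label{upper}
\end{align}
\end{theorem}

\begin{theorem}\label{oneD}
\begin{itemize}
\item[(a)] If $\alpha\ge1/2$, then $e_k+e_m-e_{k+m}\ge c$ for all $k,m\ge1$.
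\item[(b)] For every $\alpha$, if $\cF^N$ has a minimizer, then $e_{2N}<2e_N$.
\end{itemize}
\end{theorem}

The proof of Theorem \ref{oneD} has three steps.

\medskip
\textbf{Step 1} concerns the distribution of the last particle of a minimizer. We show that it decays exponentially, at a rate $2\kappa$ with $\kappa^2\ge\alpha^2/48$ and $4\kappa(1-4\kappa)\le\alpha$.

\textbf{Step 2} is a lower bound on $e_k+e_m-e_{k+m}$ in terms of two such distributions and of a correlation factor $F$ which is at our disposal.

\textbf{Step 3} is to choose $F$ and to average over the distance of the clusters with an exponential weight. Part (a) uses the lower bound on $\kappa$ and part (b) uses the second inequality of Step 1.

\section{Minimizers in one dimension and their decay}\label{tails}

In this section we show that binding implies the existence of a minimizer of $\cF^N$, and then we carry out Step 1.

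\begin{lemma}[\textbf{Existence}]\label{exist}
If $e_N<e_k+e_{N-k}$ for $k=1,\ldots,N-1$, in particular if $N=1$, then $\cF^N$ has a minimizer.
\end{lemma}

\begin{proof}
A minimizing sequence $(\psi_n)$ is bounded in $H^1$ by Lemma \ref{stab}. Its densities $\rho_n$ are therefore bounded and equicontinuous. Since $e_N<0$, they do not tend to zero uniformly. After translating and passing to a subsequence, $\rho_n\to\rho\ne0$ locally uniformly. Choose $R_n\to\infty$ such that $\int_{|z|<2R_n}|\rho_n-\rho|\to0$. Let $\chi_1^2+\chi_2^2=1$ with $\chi_1=1$ for $|z|\le R_n$, $\chi_1=0$ for $|z|\ge2R_n$, and $|\chi_i'|\le C/R_n$. Then $\|\rho_n\|^2=\sum_i\|\chi_i^2\rho_n\|^2+o(1)$.

For $S\subset\{1,\ldots,N\}$ let $\psi_S=\psi_n\prod_{j\in S}\chi_1(z_j)\prod_{j\notin S}\chi_2(z_j)$ and $\pi_S=\|\psi_S\|^2$. Let $\rho_{S,1}$ and $\rho_{S,2}$ be the densities of the particles in $S$ and in its complement, in the state $\psi_S/\|\psi_S\|$. Then $\sum_S\pi_S\rho_{S,i}=\chi_i^2\rho_n$. We use the IMS formula \cite{CFKS}, drop the repulsion between the two groups, and apply the definitions of $e_{|S|}$ and $e_{N-|S|}$ to their marginals. This gives
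\[
e_N+o(1)\ge\sum_S\pi_S\Big(e_{|S|}+e_{N-|S|}+\frac\alpha2\sum_{i=1}^2\|\rho_{S,i}-\chi_i^2\rho_n\|^2\Big).
\]
Hence $\pi_S\to0$ for $0<|S|<N$. Also $\pi_\emptyset\to0$, because $\rho_{\emptyset,1}=0$ and $\rho\ne0$. Thus $\int\rho=N$, and a subsequence of $(\psi_n)$ converges in $L^2$ and weakly in $H^1$. Since $T+W$ is weakly lower semicontinuous and $\rho_n\to\rho$ in $L^2$, the limit is a minimizer.
\end{proof}

For the rest of this section $\psi$ is a non-negative symmetric minimizer of $\cF^N$ with density $\rho$. We set $V=\alpha\rho$ and $\lambda_n=\lambda_n(V)$. The function $V$ is continuous and vanishes at infinity. It attains the infimum in \eqref{lin1}, and $\psi$ is the ground state of $h_V^N$. Hence, for bounded Lipschitz functions $\xi$,
\begin{equation}\label{gsr}
\langle\xi\psi,(h^N_V-\lambda_N)\xi\psi\rangle=\int|\nabla\xi|^2\psi^2 .
\end{equation}
By \eqref{lin1} and \eqref{basic}, the number $\kappa=(\lambda_{N-1}-\lambda_N)^{1/2}$ satisfies
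\begin{equation}\label{kappa}
\kappa^2\ge e_{N-1}-e_N\ge\frac{\alpha^2}{48}.
\end{equation}

The function $\psi\exp(-\frac14\sum_{i<j}|z_i-z_j|)$ solves an equation $\Delta u+b\cdot\nabla u+b_0u=0$ with bounded coefficients. By Harnack's inequality and interior estimates,
\begin{equation}\label{harnack}
\psi>0,\qquad\nabla\ln\psi\in L^\infty,
\end{equation}
and $\psi$ is $C^1$ on $\{z_1\le\ldots\le z_N\}$. The same holds for any ground state of $h^n_V$. Let $p$ be the probability density of $\max_jz_j$ with respect to $\psi^2$. Then $0<p\le\rho$, and $p'/p$ is bounded by \eqref{harnack}.

\begin{lemma}[\textbf{Upper bounds on the tail}]\label{uppertail}
\begin{itemize}
\item[(a)] $\int e^{2sz}p(z)dz<\infty$ for $0\le s<\kappa$.
\item[(b)] There is an absolute constant $0<\eps\le1/200$ with the following property. If $\alpha\ge1/2$ and $\int_a^\infty p=\eps$, then $\int e^{(z-a)/7}p(z)dz\le C$.
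\end{itemize}
\end{lemma}

\begin{proof}
Let $\eta_b=(\int_b^\infty V^2)^{2/3}$. From $\|u\|_\infty^2\le\|u\|\|u'\|$ we get $-\partial^2-V\ge-\eta_b$ on functions supported in $[b,\infty)$. Moreover $h_V^N\ge\lambda_{N-1}-\partial_N^2-V(z_N)$. Thus \eqref{gsr}, with $\xi=\xi(z_N)$ supported in $[b,\infty)$, gives
\[
(\kappa^2-\eta_b)\int\xi^2\rho\le\int\xi'^2\rho .
\]
We insert $\xi(z)=\min\{(z-b)_+,1\}\min\{e^{s(z-b)},K\}$ and let $K\to\infty$. If $s^2<\kappa^2-\eta_b$, we obtain
\begin{equation}\label{agmon}
\int_{b+1}^\infty e^{2s(z-b)}\rho\le\frac{(1+s)^2e^{2s}}{\kappa^2-\eta_b-s^2}\int_b^{b+1}\rho .
\end{equation}
Part (a) follows by taking $b$ large.

For (b) let $b=a+1$ and $\xi=\min\{(b-\max_jz_j)_+,1\}$. Then $\|\xi\psi\|^2\ge1-\eps$, and the right side of \eqref{gsr} is at most $\eps$. On the support of $\xi$ no particle lies beyond $b$. Using the potential $V1_{(-\infty,b]}$ in \eqref{lin1}, we therefore find
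\[
e_N\le e_N+\frac\eps{1-\eps}-\frac1{2\alpha}\int_b^\infty V^2 .
\]
So $\int_b^\infty V^2\le4\eps$, and hence $\int_b^{b+1}\rho\le4\sqrt\eps$. By \eqref{kappa}, $\kappa^2\ge1/192$. We choose $\eps$ with $(4\eps)^{2/3}<1/192-1/196$ and apply \eqref{agmon} with $s=1/14$.
\end{proof}

\begin{lemma}[\textbf{Lower bound on the tail}]\label{lowertail}
$\int e^{2\kappa z}p(z)dz=\infty$.
\end{lemma}

\begin{proof}
If $N\ge2$, then $\lambda_{N-2}-\lambda_{N-1}\ge\kappa^2>0$ by Lemma \ref{convex}. Since the interaction is repulsive and $V$ vanishes at infinity, the IMS formula shows that the essential spectrum of $h^{N-1}_V$ lies in $[\lambda_{N-2},\infty)$. Hence $h_V^{N-1}$ has a normalized, exponentially decaying ground state $\phi>0$. For $N=1$ let $\phi=1$. By \eqref{harnack} the function
\[
w(z)=\int\phi(Y)^2\ln\frac{\psi(z,Y)}{\phi(Y)}\,dY
\]
is finite and Lipschitz, and $\rho\ge Ne^{2w}$ by Jensen's inequality.

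We test the equation $h_V^N\psi=\lambda_N\psi$ with $\eta(z)\phi(Y)^2/\psi(z,Y)$, where $0\le\eta\in C_0^\infty(\R)$. This requires a cut-off at large $|Y|$, which can be removed thanks to \eqref{harnack}. Using
\[
\nabla_Y(\phi^2/\psi)\cdot\nabla_Y\psi\le|\nabla\phi|^2,\qquad\int\phi^2(\partial_z\ln\psi)^2dY\ge w'^2,\qquad V\ge0,
\]
we obtain $w''+w'^2\le\kappa^2+\rho_\phi$ in the sense of distributions. The bounded function $v=w'+\kappa$ thus satisfies $v'-2\kappa v\le\rho_\phi$, so that
\[
v(z)\ge-\int_z^\infty e^{-2\kappa(t-z)}\rho_\phi(t)\,dt .
\]
It follows that $w(z)\ge w(0)-\kappa z-N/(2\kappa)$ for $z\ge0$. Therefore $N\int e^{2\kappa z}p\ge\int e^{2\kappa z}\rho=\infty$.
\end{proof}

\begin{lemma}[\textbf{Bound on the decay rate}]\label{rate}
For every $\beta>0$ and every normalized, real, symmetric function in $H^1(\R^N)$ with density $\rho$,
\begin{equation}\label{LT}
T+W\ge(2\beta-8\beta^2)\|\rho\|^2-\frac{\beta^2}3N .
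\end{equation}
For a minimizer of $\cF^N$ we have $4\kappa(1-4\kappa)\le\alpha$.
\end{lemma}

\begin{proof}
It suffices to prove \eqref{LT} for $\psi\in C_0^\infty$. The function $\psi_F=\psi\prod_{i<j}\sgn(z_j-z_i)$ is antisymmetric. Let $u_z=\sqrt N\psi_F(z,\cdot)\in L^2(\R^{N-1})$, and let $\dot u_z$ be its classical $z$-derivative, which exists away from the diagonals. Then $\|u_z\|^2=\rho(z)$ and $\int\|\dot u_z\|^2dz=T$. By the Pauli principle, $\Gamma=\int|u_y\rangle\langle u_y|dy$ satisfies $0\le\Gamma\le1$ and $\tr\Gamma=N$. Define
\[
S_z=\int\sgn(y-z)|u_y\rangle\langle u_y|\,dy,\qquad k_z(y)=\sgn(y-z)\langle u_y,u_z\rangle,
\]
and $w_z=S_zu_z=\int k_z(y)u_y\,dy$. Since $\partial_z\tr S_z^3=-6\|w_z\|^2$ and $S_{\mp\infty}=\pm\Gamma$,
\[
\int\|w_z\|^2dz=\tfrac13\tr\Gamma^3\le N/3 .
\]
The function $\langle u_z,w_z\rangle=\int\sgn(y-z)\langle u_y,u_z\rangle^2dy$ is Lipschitz and has compact support. Integrating its derivative we find
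\[
\|\rho\|^2=\int\langle\dot u_z,w_z\rangle dz+X ,
\]
where $X$ comes from the jumps of $z\mapsto u_z(Y)$ at the $N-1$ components of $Y$. (For $N=1$, $X=0$.) These jumps have size $2\sqrt N|\psi|$, so
\[
|X|\le2\sqrt N(N-1)\int|\psi(z,z,Y')|\,|w_z(z,Y')|\,dzdY' .
\]
By antisymmetry, $w_z(z,Y')=-\int k_z(y)u_z(y,Y')dy$. The Pauli principle for $u_z$ now gives
\[
(N-1)\int|w_z(z,Y')|^2dY'\le\|k_z\|^2\|u_z\|^2=\langle u_z,\Gamma u_z\rangle\rho(z)\le\rho(z)^2 .
\]
Hence $X^2\le8W\|\rho\|^2$, and $2\beta|X|\le W+8\beta^2\|\rho\|^2$. Inequality \eqref{LT} follows from
\[
0\le\int\|\dot u_z-\beta w_z\|^2dz\le T-2\beta\|\rho\|^2+2\beta X+\frac{\beta^2}3N .
\]

Now let $\psi$ be a minimizer. Stationarity under dilations gives $\alpha\|\rho\|^2=4T+2W$, and so $e_N=-T$. Using $\psi$ as a trial state for $h_V^{N-1}$ in the first $N-1$ variables, we get
\[
N\kappa^2\le\alpha\|\rho\|^2-T-2W=-3e_N .
\]
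For $\alpha\ge1/4$ the claim is trivial. Otherwise choose $0<\beta<1/8$ with $4\beta(1-4\beta)=\alpha$. Then $-3e_N\le N\beta^2$ by \eqref{LT}. Thus $\kappa\le\beta$, which implies the claim.
\end{proof}

\section{Proof of binding in one dimension}\label{bind1}

This section contains the proof of Theorem \ref{oneD}. Both parts rely on the following variational estimate.

\begin{lemma}[\textbf{Joining two clusters}]\label{glue}
Let $\psi_1,\psi_2$ be non-negative symmetric minimizers of $\cF^k$ and $\cF^m$. Let $p$ be the probability density of the last particle of $\psi_1$, and $q$ that of the first particle of $\psi_2$. For a Lipschitz function $F:\{x\le y\}\to[0,1]$ set
\[
\hat p(x)=p(x)\int_x^\infty F(x,y)^2q(y)dy,\qquad\hat q(y)=q(y)\int_{-\infty}^yF(x,y)^2p(x)dx,
\]
\[
Q=\iint_{x<y}|\nabla F|^2p(x)q(y)\,dxdy+\frac12\int F(z,z)^2(pq+p'q-pq')(z)\,dz .
\]
Then $e_k+e_m-e_{k+m}\ge\alpha\int\hat p\hat q-Q$.
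\end{lemma}

\begin{proof}
Symmetric functions in $H^1(\R^n)$ correspond to arbitrary $H^1$-functions on the sector $\{z_1<\ldots<z_n\}$. In this proof all wave functions are restricted to such sectors and normalized there. The interaction then reads $\frac12\sum_j\int_{z_j=z_{j+1}}|\cdot|^2$, with integration over the $n-1$ free variables. Our trial state is
\[
\Phi=F(z_k,z_{k+1})\,\psi_1(z_1,\ldots,z_k)\,\psi_2(z_{k+1},\ldots,z_{k+m}).
\]
We have $Z:=\|\Phi\|^2\le1$, and $\hat p,\hat q$ are the marginals of $\Phi^2$ in $z_k$ and $z_{k+1}$. Let $V_i=\alpha\rho_{\psi_i}$.

Fix $y=z_{k+1}$. We multiply the eigenvalue equation of $\psi_1$ by $F^2\psi_1$ and integrate by parts over $\{z_k<y\}$. This shows that the quadratic form of $h^k_{V_1}-\lambda_k(V_1)$, evaluated for $F\psi_1$ on this set, equals
\[
\int_{-\infty}^y(\partial_xF)^2p\,dx+F(y,y)^2\int_{z_k=y}\psi_1\partial_k\psi_1 .
\]
The last integral is at most $p'(y)/2$, because the domain of integration in $p(y)=\int_{z_k=y}\psi_1^2$ grows with $y$. In the same way, for fixed $x=z_k$, the second cluster produces a boundary term of at most $-F(x,x)^2q'(x)/2$. The contact of the particles $k$ and $k+1$ contributes $\frac12\int F(z,z)^2pq$. Therefore, if $V\ge\max\{V_1,V_2\}$,
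\[
\langle\Phi,h_V^{k+m}\Phi\rangle\le Z\big(\lambda_k(V_1)+\lambda_m(V_2)\big)+Q-\int\big[\hat p(V-V_1)+\hat q(V-V_2)\big].
\]
Here we have dropped the gain in potential energy of all other particles. By \eqref{lin1},
\[
Z(e_k+e_m-e_{k+m})\ge-Q+\int\Big[\hat p(V-V_1)+\hat q(V-V_2)-\frac Z{2\alpha}(V^2-V_1^2-V_2^2)\Big].
\]
We choose $V=\max\{V_1+\alpha\hat q,V_2+\alpha\hat p\}$. At points where $V=V_1+\alpha\hat q$,
\[
V^2-V_1^2-V_2^2=2\alpha\hat qV-(\alpha\hat q)^2-V_2^2\le2\alpha\hat q(V-V_2),
\]
so the integrand is at least $\hat p(V-V_1)=\alpha\hat p\hat q$. By symmetry the same bound holds at all other points. Since $Z\le1$ and $e_k+e_m-e_{k+m}\ge0$, the lemma follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{oneD} (a)}]
By induction on $k+m$ and Lemma \ref{exist}, we may assume that $\cF^k$ and $\cF^m$ have minimizers. With $\eps$ from Lemma \ref{uppertail}, we translate them so that $\int_0^\infty p=\int_{-\infty}^0q=\eps$. By that lemma and its mirror image,
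\begin{equation}\label{moment}
\iint e^{(x-y)/7}p(x)q(y)\,dxdy\le C .
\end{equation}
Define
\[
g(z)=\frac1{1-\eps}\int_{-\infty}^{\min\{z,0\}}p,\qquad f(z)=\frac1{1-\eps}\int_{\max\{z,0\}}^\infty q,\qquad\bar p=g^2p,\qquad\bar q=f^2q .
\]
We move the first cluster to the left by $R\ge0$, write $p_R=p(\cdot+R)$ and likewise $g_R,\bar p_R$, and apply Lemma \ref{glue} with
\[
F(x,y)=f(x)g_R(y).
\]
Since $f=1$ on $(-\infty,0]$ and $g_R=1$ on $[-R,\infty)$, we have $\hat p\ge(1-\eps)f^3p_R$ and $\hat q\ge(1-\eps)g_R^3q$. For the same reason, and because $f'=-q/(1-\eps)$ on $(0,\infty)$ and $g'=p/(1-\eps)$ on $(-\infty,0)$,
\[
\iint_{x<y}|\nabla F|^2p_R(x)q(y)\,dxdy=\int p_Rq\,\big(f^2g_Rg_R'-g_R^2ff'\big).
\]
This combines with the second term of $Q$ to
\[
Q=\frac12\int(\bar p_R\bar q+\bar p_R'\bar q-\bar p_R\bar q')=\frac12\Theta(R)+\Theta'(R),\qquad\Theta(R):=\int\bar p_R\bar q .
\]
With $\Theta_1(R)=\int fg_R\,\bar p_R\bar q\le\Theta(R)$ and $\alpha\ge1/2$ we conclude that
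\begin{equation}\label{eachR}
e_k+e_m-e_{k+m}\ge\frac{(1-\eps)^2}2\Theta_1(R)-\frac12\Theta(R)-\Theta'(R)\qquad(R\ge0).
\end{equation}

We shall average this inequality with the weight $e^{\beta R}$, $\beta=2/15$. Let
\[
J:=\int_0^\infty e^{\beta R}\Theta(R)dR=\iint_{x>y}e^{\beta(x-y)}\bar p(x)\bar q(y)\,dxdy .
\]
The region $x>0>y$ alone shows that $J\ge\eps^2$. We claim that
\begin{equation}\label{cheb}
\int_0^\infty e^{\beta R}\Theta_1(R)dR=\iint_{x>y}e^{\beta(x-y)}g(x)f(y)\bar p(x)\bar q(y)\,dxdy\ge\frac34J .
\end{equation}
On $x>0>y$ we have $g(x)f(y)=1$. On $x>y>0$ we have $g(x)=1$, and both $f(y)$ and $\int_y^\infty e^{\beta(x-y)}\bar p(x)dx$ are decreasing in $y$. The mean of $f$ on $(0,\infty)$ with respect to $\bar q\,dy=-(1-\eps)f^2df$ is $3/4$. So Chebyshev's integral inequality gives the factor $3/4$ on this region. The region $0>x>y$ is analogous, and \eqref{cheb} follows.

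Let $\zeta(R)=\min\{(R_0+1-R)_+,1\}$ with $R_0>0$. We multiply \eqref{eachR} by $\zeta e^{\beta R}$, integrate over $R\ge0$, and integrate the last term by parts. The boundary term $\Theta(0)$ is positive. Hence, by \eqref{cheb},
\[
(e_k+e_m-e_{k+m})\int_0^\infty\zeta e^{\beta R}dR\ge\Big(\frac38(1-\eps)^2-\frac12+\beta\Big)J-2\int_{R_0}^\infty e^{\beta R}\Theta\,dR .
\]
The coefficient of $J$ is at least $\frac1{120}-\frac34\eps\ge\frac1{240}$. By \eqref{moment} the last integral is at most $Ce^{-R_0/105}$. Choosing for $R_0$ a large absolute constant completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{oneD} (b)}]
Let $p$ and $\kappa$ belong to a minimizer of $\cF^N$. As second cluster we take its mirror image, so that $q(y)=p(R-y)$ with $R\in\R$. With $t=4\kappa$ we choose
\[
F(x,y)=\varphi(y-x),\qquad\varphi(r)=1-\theta e^{-2\kappa r},\qquad\theta=\frac{(1-t)_+}{1+t}.
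\]
Let $a(z)=\int_0^\infty\varphi(r)^2p(z-r)dr$. Then $0\le a\le1$ and $a(z)\to1$ as $z\to\infty$. The quantities in Lemma \ref{glue} are $\int\hat p\hat q=\big((ap)*(ap)\big)(R)$ and
\[
Q=2\int_0^\infty\varphi'(r)^2(p*p)(R-r)\,dr+\varphi(0)^2\Big(\frac12p*p+p'*p\Big)(R).
\]
For $0<s<\kappa$ the number $P(s)=\int e^{2sz}p$ is finite by Lemma \ref{uppertail}, and
\begin{multline*}
\frac1{P(s)^2}\int_\R e^{2sR}\Big(\alpha\int\hat p\hat q-Q\Big)dR\\
=\alpha\Big(\frac{\int e^{2sz}ap}{P(s)}\Big)^2-2\int_0^\infty\varphi'(r)^2e^{2sr}dr-\varphi(0)^2\Big(\frac12-2s\Big).
\end{multline*}
As $s\uparrow\kappa$ we have $P(s)\to\infty$ by Lemma \ref{lowertail}. Thus the quotient in parentheses tends to $1$, and the right side tends to
\[
\alpha-t\theta^2-\tfrac12(1-\theta)^2(1-t).
\]
For $t\ge1$ this is at least $\alpha$. For $t<1$ it equals $\alpha-t(1-t)/(1+t)$, which is positive because $t(1-t)\le\alpha$ by Lemma \ref{rate}. Hence $\alpha\int\hat p\hat q-Q>0$ for some $R$, and Lemma \ref{glue} gives $e_{2N}<2e_N$.
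\end{proof}

\section{Reduction to one dimension}\label{red}

We now prove Theorem \ref{reduction}. For normalized $\Psi$ in the form domain, with density $\rho$, and for a kernel $v(x,x')$ we set
\[
W[v]=\sum_{i<j}\langle\Psi,v(x_i,x_j)\Psi\rangle,\qquad D[v]=\frac12\iint\rho(x)v(x,x')\rho(x')\,dxdx',
\]
and $I[v]=W[v]-\alpha D[v]$. A function $v$ on $\R^3$ stands for the kernel $v(x-x')$. With $T_z=\sum_j\|\partial_{z_j}\Psi\|^2$ we have
\begin{equation}\label{landau}
\cE^N(\Psi)\ge NB+T_z+I[\,|x|^{-1}].
\end{equation}
Let $\delta_s(z)=(\sqrt\pi s)^{-1}e^{-z^2/s^2}$ and $\delta_0=\delta$. We say that $v$ \emph{has weight} $\omega$ if it is an integral, with respect to a positive measure of mass at most $\omega$, of kernels
\begin{equation}\label{cell}
\sum_{n\ge1}\chi_n(x_\perp)\chi_n(x_\perp')\,\delta_s(z-z'),\qquad\chi_n\ge0,\quad\sum_{n\ge1}\chi_n\le1,\quad s\ge0 .
\end{equation}

\begin{lemma}\label{weight}
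If $v$ has weight $\omega$, then $I[v]\ge-2\omega\sqrt{|e_N|T_z}$. For $t>0$, the kernel $e^{-t|x_\perp|}\delta(z)$ has weight $1$, and $e^{-t|x|}$ has weight $C/t$.
\end{lemma}

\begin{proof}
For the first statement it suffices to consider the kernel \eqref{cell}. Let $\chi_0=1-\sum_{n\ge1}\chi_n$. We draw the positions according to $|\Psi|^2$. Then, independently for each $j$, we give particle $j$ the label $n$ with probability $\chi_n(x_{j,\perp})$, and we add to $z_j$ a random variable with law $\delta_{s/\sqrt2}$. Now $W[v]$ is the expected contact interaction between particles with equal non-zero labels. Moreover $D[v]=\frac12\sum_{n\ge1}\|\mathbb{E}\rho_n\|^2$, where $\rho_n$ is the density on $\R$ of the particles with label $n$, conditioned on all labels. Let $N_n$ be the number of these particles.

By scaling, the definition of $e_k$ gives $T+\theta W\ge\theta^2e_k+\frac{\theta\alpha}2\|\rho_\psi\|^2$ for all $\theta>0$. We apply this to the conditional law of each group of equally labeled particles. By the convexity of the kinetic energy,
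\[
T_z+\theta W[v]\ge\mathbb{E}\sum_{n\ge1}\Big(\theta^2e_{N_n}+\frac{\theta\alpha}2\|\rho_n\|^2\Big)\ge\theta^2e_N+\theta\alpha D[v].
\]
The last step uses \eqref{basic} and Jensen's inequality. Optimizing in $\theta$ proves the first statement.

For an isotropic Poisson process of lines in $\R^2$ of suitable intensity, $e^{-t|x_\perp-x'_\perp|}$ is the probability that no line separates $x_\perp$ from $x_\perp'$. Taking for $\chi_n$ the indicator functions of the cells proves the second statement. Finally,
\[
e^{-|x-x'|^2/s^2}=\sqrt\pi s\,\delta_s(z-z')\,\frac4{\pi s^2}\int_{\R^2}e^{-2|x_\perp-u|^2/s^2}e^{-2|x'_\perp-u|^2/s^2}du .
\]
Writing $u\in[0,s)^2+s\mathbb{Z}^2$, we see that this kernel has weight $Cs$. The third statement now follows from $e^{-t|x|}=\pi^{-1/2}\int_0^\infty e^{-\sigma^2/4}e^{-t^2|x|^2/\sigma^2}d\sigma$.
\end{proof}

Let $\mu=N^4L$. We decompose $|x|^{-1}=v_1+v_2+v_3$ with
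\[
v_1=\int_0^Le^{-t|x|}dt,\qquad v_2=\int_L^\mu e^{-t|x|}dt,\qquad v_3=\frac{e^{-\mu|x|}}{|x|}.
\]
With $r=|x_\perp|$, the integral of $v_3$ over $z$ is
\[
K(r)=2\int_0^\infty e^{-\mu r\cosh u}du=2K_0(\mu r),\qquad\big|K(r)-\ln_+\big((\mu r)^{-2}\big)\big|\le C,
\]
where $K_0$ is the modified Bessel function. For $f\in H^1(\R)$ we have
\[
\big||f(z)|^2-|f(z')|^2\big|\le2|z-z'|^{1/2}\|f\|^{1/2}\|f'\|^{3/2}.
\]
We apply this to $\Psi$ as a function of one variable $z_j$, in each term of $W[v_3]$ and $D[v_3]$. Since $v_3\le e^{-\mu|z|}/|z|$, H\"older's inequality in the other variables gives
\begin{equation}\label{smear}
\big|I[v_3]-I[K\delta]\big|\le CN^2\mu^{-1/2}T_z^{3/4}=CL^{-1/2}T_z^{3/4}.
\end{equation}

\begin{proof}[\textbf{Proof of the lower bound \eqref{lower}}]
We may assume that $\cE^N(\Psi)\le NB$. Since $v_1$ is positive definite and $v_1(0)=L$, we have $I[v_1]\ge-NL/2$. By Lemma \ref{weight}, $v_2$ has weight $C\ln N$.

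We split $K=K^<+K^>$ according to $u<L/2$ and $u>L/2$. Then $K^<\delta$ has weight $L$, while
\[
\int_{\R^2}K^>=\frac{4\pi}{\mu^2}\int_{L/2}^\infty\frac{du}{\cosh^2u}\le\frac{8\pi}{N^8B_*}.
\]
The Sobolev inequality $\|f\|_4^4\le C\|f\|\prod_{i=1}^3\|\partial_if\|$ for $f=\sqrt\rho$, the diamagnetic inequality and the convexity of the kinetic energy give $\int\rho^2\le CT_A\sqrt{NT_z}$. Together with \eqref{apriori} this yields
\[
I[K^>\delta]\ge-\frac12\int_{\R^2}K^>\int\rho^2\ge-C\sqrt{NT_z}.
\]
We insert these bounds and \eqref{smear} into \eqref{landau}, and use
\[
CL^{-1/2}T_z^{3/4}+C\sqrt{NT_z}\le\frac{T_z}{2L}+C'NL .
\]
The result is
\[
\cE^N(\Psi)-NB\ge\Big(1-\frac1{2L}\Big)T_z-2(L+C\ln N)\sqrt{|e_N|T_z}-CNL .
\]
Minimizing over $T_z$ and using $(1-\frac1{2L})^{-1}\le1+\frac1L$ we obtain \eqref{lower}.
\end{proof}

\begin{proof}[\textbf{Proof of the upper bound \eqref{upper}}]
Let $\psi$ be symmetric with $\cF^N(\psi)\le0$. By Lemma \ref{stab}, its energies $T$, $W$ and $\|\rho_\psi\|^2$ are at most $CM^3N$. Identify $x_\perp$ with a complex number, and let $\Omega$ be the normalized Slater determinant of the lowest Landau orbitals $\bar x_\perp^{\,n}e^{-B|x_\perp|^2/4}$, $0\le n<N$. With all spins equal, the function
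\[
\Psi=L^{N/2}\psi(Lz_1,\ldots,Lz_N)\,\Omega(x_{1,\perp},\ldots,x_{N,\perp})
\]
belongs to $\cH_N$. (For bosons and boltzons one puts all particles into the orbital $n=0$.) It gives equality in \eqref{landau}, and $T_z=L^2T$.

The one-particle probability density $\varrho$ of $\Omega$ satisfies $\varrho\le B/2\pi$ and $\int|x_\perp|^2\varrho\le2N/B$. The two-particle probability density is at most $2\varrho\otimes\varrho$. Since $K(r)\le L+C+\ln_+(1/(Br^2))$, it follows that
\[
W[K\delta]\le L(L+C)W .
\]
From $K(r)\ge-C-\ln(\mu^2r^2)$ and Jensen's inequality,
\[
D[K\delta]\ge\frac L2\|\rho_\psi\|^2\Big(-C-\ln\frac{4N\mu^2}B\Big)\ge\frac L2\|\rho_\psi\|^2(L-C\ln2N).
\]
With \eqref{smear} we get $T_z+I[v_3]\le L^2\cF^N(\psi)+CM^3NL\ln2N$.

It remains to estimate $I[v_1+v_2]\le W[v_1+v_2]$. Let $\nu(s)$ be the expected number of pairs with $|z_i-z_j|\le s$ in the state $\psi$. Then $\nu(s)\le\min\{CM^3Ns,N^2\}$ by Lemma \ref{stab}. Since $v_1+v_2\le\min\{\mu,|z|^{-1}\}$,
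\[
W[v_1+v_2]\le L\int_{N^{-4}}^\infty\nu(s)\frac{ds}{s^2}\le CM^3NL\ln2N .
\]
Letting $\cF^N(\psi)\to e_N$ proves \eqref{upper}.
\end{proof}

\section{Binding and absence of binding in three dimensions}\label{bind3}

Here we deduce the theorems of the introduction.

\begin{proof}[\textbf{Proof of Theorem \ref{main1} (a), (c)}]
If $L\ge\ln2N$, then Theorem \ref{reduction} and \eqref{basic} give
\begin{equation}\label{compare}
|E^n-nB-L^2e_n|\le CM^3NL\ln2N,\qquad n=1,\ldots,N .
\end{equation}
By Theorem \ref{oneD} (a), $\Delta E^N\ge cL^2-CM^3NL\ln2N$ for $\alpha\ge1/2$. Together with (F1) this proves (a).

Since $M\le N$, part (a) gives binding for all $\alpha\in[1/2,1)$ if $B\ge B_N:=\exp(CN^4\ln N)$. By Lemma \ref{cont}, $\Delta E^N$ is uniformly continuous in $(\alpha,B)\in[1/2,1]\times[0,B_N]$. By (F2) it is positive for $\alpha=1$. Hence it is positive on $(\alpha_N,1]\times[0,B_N]$ for some $\alpha_N\in[1/2,1)$, and (c) follows from (F1).
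\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main1} (b)}]
By (F1) it suffices to exclude minimizers. Let $\Psi$ be a minimizer with density $\rho$. We use it as a trial state for the coupling constant $(1+\alpha)/2$. From $E^N\le NB$, \eqref{lower} and \eqref{basic} we get
\begin{equation}\label{Dbound}
D(\rho)\le C(1-\alpha)^{-3}N(L+\ln2N)^2 .
\end{equation}

For $\ell>0$ choose monotone functions $j_1,j_2\ge0$ with $j_1^2+j_2^2=1$, $j_1=1$ on $(-\infty,0]$, $j_1=0$ on $[\ell,\infty)$ and $\int(j_1'^2+j_2'^2)\le C/\ell$. For $\omega\in S^2$ and $t\in\R$ let $\chi_i(x)=j_i(\omega\cdot x-t)$. For $S\subset\{1,\ldots,N\}$ the function $\Psi_S=\Psi\prod_{j\in S}\chi_1(x_j)\prod_{j\notin S}\chi_2(x_j)$ belongs to $\cH_{|S|}\otimes\cH_{N-|S|}$. By \eqref{lin3}, where $E^0=0$, and by the IMS formula,
\[
E^N\le\sum_S\Big\langle\Psi_S,\big(H^{|S|}_{\chi_1^2\rho}\otimes1+1\otimes H^{N-|S|}_{\chi_2^2\rho}\big)\Psi_S\Big\rangle=E^N+\int\rho\sum_i|\nabla\chi_i|^2-I[v],
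\]
with
\[
v(x,x')=\frac{\chi_1(x)^2\chi_2(x')^2+\chi_2(x)^2\chi_1(x')^2}{|x-x'|}.
\]
The integral of the numerator over $t$ lies between $|\omega\cdot(x-x')|$ and $|\omega\cdot(x-x')|+\ell$. The mean of $|\omega\cdot x|$ over $\omega$ is $|x|/2$. Integrating over $t$ and averaging over $\omega$ we thus find
\[
\frac{N(N-1)}4-\frac{\alpha N^2}4\le\ell D(\rho)+\frac{CN}\ell .
\]
We optimize in $\ell$ and use \eqref{Dbound}. This gives $N\le C(1-\alpha)^{-5/2}(L+\ln2N)$. Since $\ln2N\le CN^{1/6}$, it follows that $N\le C(1-\alpha)^{-3}L$, which proves (b).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main2}}]
Let $\cN_\alpha$ be the set of all $N\ge1$ with $e_N<e_k+e_{N-k}$ for $k=1,\ldots,N-1$. Part (a) follows from \eqref{compare} and (F1). By induction, every $N$ can be written as $N=\sum_iN_i$ with $N_i\in\cN_\alpha$ and $e_N=\sum_ie_{N_i}$. Suppose that $N_1=N_2$. Then Lemma \ref{exist} and Theorem \ref{oneD} (b) give
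\[
e_N\le e_{2N_1}+\sum_{i>2}e_{N_i}<\sum_ie_{N_i}=e_N ,
\]
which is absurd. So the $N_i$ are distinct.
\end{proof}

\appendix
\section{Properties of the energies}

\begin{lemma}[\textbf{Stability}]\label{stab}
We have $e_N\ge-4M^2N$. If $\cF^N(\psi)\le0$, then $T+W+\|\rho_\psi\|^2\le CM^3N$, and for all $s>0$ the expected number $\nu(s)$ of pairs with $|z_i-z_j|\le s$ is at most $CM^3Ns$.
\end{lemma}

\begin{proof}
Let $I$ be an interval of length $\ell$ and $n_I$ the number of particles in $I$. Let $T_I=\sum_j\int1_I(z_j)|\partial_j\psi|^2$, and let $W_I$ be the part of $W$ due to contacts in $I$. For $f\in H^1(I)$ and $y_1,\ldots,y_k\in I$ we have $\sup_I|f|\le\min_i|f(y_i)|+\sqrt\ell\|f'\|$. By Cauchy-Schwarz,
\[
\frac12\int_I|f'|^2+\frac12\sum_{i=1}^k|f(y_i)|^2\ge\frac k{2\ell(1+k\ell)}\int_I|f|^2 .
\]
We apply this in each variable, with the others fixed, and obtain
\begin{equation}\label{local}
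\frac12T_I+W_I\ge\int G_\ell(n_I)|\psi|^2,\qquad G_\ell(n)=\frac{n(n-1)}{2\ell(1+n\ell)} .
\end{equation}
The function $G_\ell$ is convex on $[0,\infty)$.

Divide $\R$ into $k=\max\{1,\lfloor(1-\alpha)N\rfloor\}$ intervals with $\int_I\rho_\psi=n:=N/k$. Then $n\le2M$, and $n-1\ge\alpha n$ if $k\ge2$. With the convention $1/\ell=0$ for unbounded intervals, \eqref{local} and Jensen's inequality give
\[
\frac12T_I+W_I\ge\frac{n(n-1)}{2\ell}-\frac{n^3}2 .
\]
On the other hand $\sup_I\rho_\psi\le n/\ell+2\sqrt{nT_I}$, so that
\[
\frac\alpha2\int_I\rho_\psi^2\le\frac{\alpha n^2}{2\ell}+\frac12T_I+\frac{n^3}2 .
\]
Summing over $I$ we find $\cF^N(\psi)\ge-kn^3\ge-4M^2N$.

Now let $\cF^N(\psi)\le0$, so that $T+W\le\frac12\|\rho_\psi\|^2$. From $\|\rho_\psi\|^2\le2N\sqrt{NT}$ we get $\|\rho_\psi\|^2\le2N^3$. The bound just proved, for the coupling constant $(1+\alpha)/2$, gives $\|\rho_\psi\|^2\le64(1-\alpha)^{-3}N$. This proves the second claim.

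For the third claim let $\ell\le1$ and $n\ge2$. On the set $\{n_I=n\}$ we apply \eqref{local} to each of $k=\lfloor n/2\rfloor$ equal parts of $I$. This is allowed, since in the proof of \eqref{local} no particle leaves its interval. By convexity the sum of the right sides is bounded below, pointwise, by
\[
kG_{\ell/k}(n/k)=\frac{n(n-k)}{2\ell(1+n\ell/k^2)}\ge\frac{n^2}{16\ell}.
\]
Hence $\sum_I\int n_I(n_I-1)|\psi|^2\le16\ell(T+W)$ for every partition of $\R$ into intervals of length $\ell$. For $s\le1/2$ we use two partitions with $\ell=2s$, shifted by $s$. For $s>1/2$ the number of pairs is at most $Cs\sum_In_I^2$ with $\ell=1$. In both cases $\nu(s)\le Cs(N+T+W)$.
\end{proof}

The proof of the next lemma uses the technique of stable polynomials, see \cite{BB}.

\begin{lemma}[\textbf{Convexity in the particle number}]\label{convex}
If $V$ is bounded and continuous, then $2\lambda_n(V)\le\lambda_{n-1}(V)+\lambda_{n+1}(V)$ for all $n\ge1$.
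\end{lemma}

\begin{proof}
We replace $\R$ by $\Lambda=a\mathbb{Z}\cap[-1/a,1/a]$, the operator $-\partial^2$ by its Dirichlet finite difference approximation, and $\delta(z_i-z_j)$ by $a^{-1}1_{z_i=z_j}$. As $a\to0$ the lowest eigenvalues converge to $\lambda_n(V)$. Indeed, upper bounds follow by sampling $C_0^\infty$-functions, and lower bounds by piecewise multilinear interpolation. So it suffices to treat the resulting matrices $h^n$.

Fix $d\in\N$. With symmetric functions $f_n$ on $\Lambda^n$, $0\le n\le d$, we associate the polynomial
\[
\sum_{n=0}^d\binom dn\sum_{z_1,\ldots,z_n\in\Lambda}f_n(z_1,\ldots,z_n)\,w_{z_1}\cdots w_{z_n}.
\]
We call it stable if it does not vanish when all $w_z$ lie in the open upper half-plane. For $f_n=1$ it equals $(1+\sum_zw_z)^d$, which is stable. We claim that $f_n\mapsto e^{-th^n}f_n$ preserves stability. The constant term is unchanged, so by the Trotter formula and Hurwitz's theorem we may treat the two parts of $h^n$ separately.

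The one-particle part acts by a linear substitution of the variables with positive coefficients, which preserves stability. The interaction multiplies $w_z^k$ by $e^{-\tau k(k-1)}$, $\tau=t/2a$, for each $z$. The factor $e^{\tau k}$ is a dilation. Let $g(w)$ be a stable polynomial in one variable of degree at most $d$. Then $\operatorname{Im}(g'/g)\le0$ in the upper half-plane, so $g+\eta wg'$ is stable for $\eta>0$. Thus $w^k\mapsto(1+\eta k)w^k$ preserves stability. Conjugating with $g\mapsto w^dg(-1/w)$ we see that the same is true of $w^k\mapsto(1-\eta k)w^k$ for $0<\eta<1/d$. Since $e^{-\tau k^2}=\lim_{m}(1-\tau k^2/m)^m$, the claim follows.

Setting all variables equal, we conclude that $\sum_n\binom dnZ_nw^n$, with $Z_n=\langle1,e^{-th^n}1\rangle$, has real zeros only. Newton's inequalities give $Z_n^2\ge Z_{n-1}Z_{n+1}$ for $0<n<d$. By the Perron-Frobenius theorem, $-t^{-1}\ln Z_n$ tends to the lowest eigenvalue of $h^n$ as $t\to\infty$. This proves the lemma.
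\end{proof}

\begin{lemma}[\textbf{Continuity}]\label{cont}
$E^N$ is a continuous function of $(\alpha,B)\in(0,1]\times[0,\infty)$.
\end{lemma}

\begin{proof}
Let $B,B'\le B_1$, with vector potentials $A,A'$. By \eqref{apriori}, $E^N$ is Lipschitz in $\alpha$, uniformly in $B\le B_1$. It remains to prove continuity in $B$. For $R\ge1$ choose a real $\chi\in C_0^\infty(\{|x|<R\})$ with $\|\chi\|=1$ and $\|\nabla\chi\|\le C/R$. For $Y\in\R^{3N}$ define the symmetric function $\eta_Y\ge0$ by
\[
\eta_Y^2=\frac1{N!}\sum_{\pi\in S_N}\prod_{j=1}^N\chi(x_j-y_{\pi(j)})^2 .
\]
Then $\int\eta_Y^2dY=1$ and $\int|\nabla\eta_Y|^2dY\le CN/R^2$. Each component of $\bigcup_j\{|x-y_j|<R\}$ has diameter at most $2NR$. So there is a function $\varphi_Y$, linear on each component, with $|A'-A+\nabla\varphi_Y|\le NR|B-B'|$ on this union.

Let $\Psi$ satisfy $\cE^N(\Psi)\le NB+1$ for the field $B$. We apply \eqref{lin3}, with the field $B'$ and $\sigma=\rho_\Psi$, to $e^{i\sum_j\varphi_Y(x_j)}\eta_Y\Psi\in\cH_N$ and integrate over $Y$. By the IMS formula and \eqref{apriori},
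\[
E^N(B')\le\cE^N(\Psi)+C_{N,B_1}\big(R^{-2}+R|B-B'|+R^2|B-B'|^2\big).
\]
We take the infimum over $\Psi$. Since $R$ is arbitrary and $B,B'$ may be exchanged, the lemma follows.
\end{proof}

\end{document}
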